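\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Lv}{\mathcal L}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Closed Range under Local Weak $Z(q)$]{Closed Range for $\dbar$ on Locally Weak $Z(q)$ Domains in Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

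\begin{abstract}
Harrington and Raich proved that $\dbar$ has closed range on a bounded domain in a Stein manifold whose boundary satisfies weak $Z(q)$ for a global K\"ahler metric. We remove both the global metric and the Stein manifold from the hypotheses. It is enough that (i) weak $Z(q)$ hold near each boundary point in a Hermitian metric chosen for that point, and (ii) some function be strictly plurisubharmonic on the null space of the Levi form. The space of harmonic $(0,q)$-forms is then finite dimensional, and it is trivial in the Stein case. The proof transfers the weighted basic estimate from one metric and one weight to every metric and every strictly plurisubharmonic weight. Examples show that our condition is strictly weaker than weak $Z(q)$, even in $\C^n$.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a biholomorphically invariant condition on the boundary of a domain which implies that $\dbar$ has closed range at a fixed form level. The domain need not be pseudoconvex, and the ambient manifold need be neither Stein nor K\"ahler. The condition includes both the classical condition $Z(q)$ and the weak $Z(q)$ condition of Harrington and Raich \cite{HR15}.

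Let $\Omega$ be a relatively compact domain in a complex manifold $M$ of dimension $n\geq2$. Let $\rho$ be a $C^3$ defining function, and let $\Lv$ be the Levi form, that is, the restriction of $\ddbar\rho$ to $T^{1,0}(\p\Omega)$. Condition $Z(q)$ holds at a point if $\Lv$ has at least $n-q$ positive or at least $q+1$ negative eigenvalues there. When it holds everywhere, the $L^2$ cohomology in degree $q$ is finite dimensional \cite{Hor65}; see also \cite{AG62}.

The known conditions for degenerate, indefinite Levi forms involve the sizes of the eigenvalues $\mu_1\leq\dots\leq\mu_{n-1}$, and hence a metric. Ho \cite{Ho91} requires $\mu_1+\dots+\mu_q\geq0$. Zampieri \cite{Zam08} compares this sum with the trace of $\Lv$ on a subbundle. Weak $Z(q)$ asks for a field of Hermitian endomorphisms $\Upsilon$ with
\begin{equation}\label{eq:wzq}
0\leq\Upsilon\leq I,\qquad \mu_1+\dots+\mu_q\geq\Tr(\Upsilon\Lv),\qquad \Tr\Upsilon\neq q .
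\end{equation}
By \cite[Theorem 1.1]{HR15}, this implies closed range and vanishing of cohomology if $M$ is Stein and the metric is $i\ddbar\varphi$ for a strictly plurisubharmonic exhaustion function $\varphi$. In that proof $\varphi$ is both the potential of the metric and the weight. Harrington and Raich point out that their hypothesis depends on the metric although their conclusion does not, and they give an example of this dependence.

In \cite{HR18} they give criteria for weak $Z(q)$, which they describe as the most general sufficient condition available. Chakrabarti and Harrington \cite{CH21} treat annuli with $C^{1,1}$ holes under Ho's condition. The work closest to ours is by Chakrabarti, Harrington and Raich \cite{CHR26}, who obtain invariant vanishing theorems for $Z(q)$ domains in general complex manifolds. Their weighted estimate requires one global Hermitian metric in which both the Levi form and the Hessian of the weight satisfy eigenvalue sum conditions.

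We say that $\p\Omega$ satisfies \emph{local weak $Z(q)$} if \eqref{eq:wzq} holds near each boundary point for some Hermitian metric defined near that point, and the sign $\sigma$ of $q-\Tr\Upsilon$ is constant on each boundary component (Definition \ref{defn:local}). The metrics need not be related to one another or to any weight. Our main result is the following.

\begin{thm}\label{thm:main1}
Let $M$ be a complex manifold, and let $\Omega\Subset M$ be a domain with $C^3$ boundary satisfying local weak $Z(q)$, $1\leq q\leq n-1$. Suppose there is a smooth real function $\varphi$ near $\p\Omega$ whose complex Hessian is positive definite on the null space of $\Lv$ at each point where $Z(q)$ fails. Then, for every Hermitian metric on $M$:
\begin{enumerate}
\item The space $\mathcal H^q(\Omega)$ of harmonic $(0,q)$-forms has finite dimension.
\item The range of $\Box^q$ is closed, and the $\dbar$-Neumann operator $N^q$ is bounded on $L^2_{(0,q)}(\Omega)$.
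\item The ranges of $\dbar$ in degrees $q$ and $q+1$, and of $\dbar^*$ in degrees $q$ and $q-1$, are closed in $L^2$.
\end{enumerate}
If $M$ is Stein, then such a function $\varphi$ always exists, and $\mathcal H^q(\Omega)=\{0\}$.
\end{thm}

This contains \cite[Theorem 1.1]{HR15}. With $\varphi=0$ it also contains the finiteness theorem for $Z(q)$ domains. The hypothesis on $\varphi$ cannot be omitted, since $\mathcal H^1$ is infinite dimensional on the product of a disc and an elliptic curve.

The weighted estimate of \cite[Proposition 3.1]{HR15} turns out to be independent of the metric as well. Write $\norm f_\psi^2=\int_\Omega|f|^2e^{-\psi}dV$, let $\dbar^*_\psi$ be the corresponding adjoint, and set $Q_\psi(f)=\norm{\dbar f}_\psi^2+\Vert\dbar^*_\psi f\Vert_\psi^2$.

\begin{thm}\label{thm:main2}
Let $M$ be a complex manifold, and let $\Omega\Subset M$ have $C^3$ boundary satisfying local weak $Z(q)$ with $\sigma\equiv1$. Let $\varphi$ be any smooth function near $\overline\Omega$ whose complex Hessian has at least $n-r+1$ positive eigenvalues at each point, $1\leq r\leq n$. For every Hermitian metric on $M$ there is a constant $C$ such that
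\begin{equation}\label{eq:basic}
t\norm f^2_{t\varphi}\leq C\,Q_{t\varphi}(f)
\end{equation}
for all large $t$ and all $(0,k)$-forms $f\in\Dom\dbar\cap\Dom\dbar^*_{t\varphi}$ with $k\geq q+r-1$. In particular, $\Box^k$ is invertible in these degrees.
\end{thm}

Thus in $\C^n$ the Euclidean metric and the weight $|z|^2$ always work, even when weak $Z(q)$ is false for the Euclidean metric.

Both theorems come from a principle that needs no boundary regularity. We say that the \emph{basic estimate holds at $p$} if \eqref{eq:basic} holds for all large $t$ and all forms supported in a fixed neighborhood of $p$.

\begin{thm}\label{thm:main3}
Let $\Omega$ be any open subset of a complex manifold, and let $p\in\overline\Omega$. Metrics are continuous, weights are smooth, and both need only be defined near $p$.
\begin{enumerate}
\item Suppose the basic estimate holds at $p$ in all degrees $\geq q$ for one metric and one weight. Then it holds at $p$ in all degrees $\geq q+r-1$ for every metric and every weight whose complex Hessian has at least $n-r+1$ positive eigenvalues at $p$.
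\item Suppose it holds at $p$ in all degrees $\leq q$ for one metric and one weight. Then it holds at $p$ in all degrees $\leq q-r+1$ for every metric and every weight whose complex Hessian has at least $n-r+1$ negative eigenvalues at $p$.
\end{enumerate}
\end{thm}

One cannot reach these results by patching the local metrics together.

\begin{prop}\label{prop:examples}
There are smooth bounded domains in $\C^n$, with connected boundary satisfying local weak $Z(q)$, of each of the following kinds.
\begin{enumerate}
\item For $2\leq q\leq n-2$: near some boundary point, weak $Z(q)$ fails for every K\"ahler metric.
\item For $3\leq q\leq n-2$: no continuous Hermitian metric and continuous $\Upsilon$ satisfy \eqref{eq:wzq} on all of $\p\Omega$.
\end{enumerate}
\end{prop}

To prove Theorem \ref{thm:main3} we double the variables, so that the old weight acts on one copy and the new weight on the other, and we join the copies by the Koszul complex of the diagonal. The ingredients have known sources. The Koszul differential localizes as in the work of Witten \cite{Wit82} and Bismut and Lebeau \cite{BL91}. Resolving a module by a holomorphic family of Koszul complexes is standard in operator theory \cite{EP96}. The chain maps we use are built from weights in the sense of Andersson \cite{And03}.

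We do not claim that local weak $Z(q)$ is necessary for closed range. We also do not know whether, in a Stein manifold, the sign $\sigma$ may be chosen freely from point to point.

\section{Basic Properties and Notation}

For a Hermitian matrix $H$, let $s_k(H)$ be the sum of its $k$ smallest eigenvalues, with $s_0=0$. This is the minimum of $\Tr(\Pi H)$ over orthogonal projections $\Pi$ of rank $k$, so it is superadditive and increasing in $H$. A Hermitian metric $g$ on $T^{1,0}(\p\Omega)$ identifies Hermitian forms with endomorphisms. Given $g$ and $\Upsilon$, we put
\[
E_k(H)=s_k(H)-\Tr(\Upsilon H)\quad(0\leq k\leq n-1),\qquad E_n=+\infty .
\]

\begin{defn}\label{defn:local}
The boundary $\p\Omega$ satisfies \emph{local weak $Z(q)$} if there is a locally constant function $\sigma:\p\Omega\to\{1,-1\}$ with the following property. On some neighborhood in $\p\Omega$ of each boundary point there are a $C^2$ Hermitian metric $g$ on $T^{1,0}(\p\Omega)$ and a $C^2$ field $\Upsilon$ of $g$-Hermitian endomorphisms such that
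\[
0\leq\Upsilon\leq I,\qquad E_q(\Lv)\geq0,\qquad \sigma(q-\Tr\Upsilon)>0 .
\]
\end{defn}

If $g$ is induced by $i\ddbar\varphi$ and $\Upsilon$ is global, this is \cite[Definition 2.1]{HR15}.

Let $H$ have eigenvalues $\mu_1\leq\mu_2\leq\cdots$, and let $0\leq\Theta\leq I$ have diagonal entries $\theta_j$ in an eigenbasis of $H$. Then
\begin{equation}\label{eq:kyfan}
s_q(H)-\Tr(\Theta H)=\sum_{j\leq q}\mu_j(1-\theta_j)-\sum_{j>q}\mu_j\theta_j\leq\mu_q(q-\Tr\Theta).
\end{equation}

\begin{lem}\label{lem:algebra}
Let $g$, $\Upsilon$ and $\sigma$ be as in Definition \ref{defn:local}, and let $p\in\p\Omega$.
\begin{enumerate}
\item We have $\sigma\mu_q\geq0$, and $E_k(\Lv)\geq0$ whenever $\sigma(k-q)\geq0$.
\item If $Z(q)$ fails at $p$, then in an eigenbasis of $\Lv_p$ we have $\Upsilon_{jj}=1$ when $\mu_j<0$, and $\Upsilon_{jj}=0$ when $\mu_j>0$.
\end{enumerate}
Moreover, if any $C^3$ boundary satisfies $Z(q)$ at $p$, then near $p$ there are $C^2$ fields $g$ and $0\leq\Upsilon\leq I$ with $E_q(\Lv)>0$ and $\Tr\Upsilon\neq q$.
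\end{lem}

\begin{proof}
By \eqref{eq:kyfan}, $\sigma\mu_q\geq0$. So passing from $s_q$ to $s_k$ adds nonnegative eigenvalues if $\sigma=1$, and removes nonpositive ones if $\sigma=-1$. If $Z(q)$ fails, then $\mu_j\leq0$ for $j\leq q$ and $\mu_j\geq0$ for $j>q$. Every term in the middle of \eqref{eq:kyfan} is then nonpositive, and so must vanish. For the last assertion take any $g$, and let $\Upsilon$ be constant in an orthonormal frame and equal at $p$ to the projection on the negative eigenspace of $\Lv_p$.
\end{proof}

In particular, $Z(q)$ domains satisfy local weak $Z(q)$.

Let $d$ denote either the maximal realization $\dbar$ or the minimal realization $\dbar_c$, which is the closure of $\dbar$ on test forms. We use $Q_\psi$ for the form $\norm{df}_\psi^2+\Vert d^*_\psi f\Vert_\psi^2$, always on $\Dom d\cap\Dom d^*_\psi$. Wedge product with a smooth form preserves $\Dom d$. A smooth real function $\chi$ preserves both domains, and its commutators with $d$ and $d^*_\psi$ are pointwise operators that do not involve $\psi$. Hence
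\begin{equation}\label{eq:cutoff}
Q_\psi(\chi f)\leq2Q_\psi(f)+C\sup|\dbar\chi|^2\norm f_\psi^2\qquad(0\leq\chi\leq1),
\end{equation}
with $C$ independent of $\psi$. For forms supported in a compact subset of an open set $V$, the use of a cutoff shows that we may replace $\Omega$ by $\Omega\cap V$.

\begin{defn}
A weight $\phi$ has \emph{gap $c$ at $p$ in degree $k$} if there is a neighborhood $U$ of $p$ such that $ct\norm f_{t\phi}^2\leq Q_{t\phi}(f)$ for all large $t$ and all $f$ of degree $k$ supported in $U$.
\end{defn}

We will use $L^2$ Serre duality \cite{CS12}. The map $f\mapsto e^{-\psi}\bar *f$ is a conjugate linear isometry from $(0,k)$-forms with weight $\psi$ to $(n,n-k)$-forms with weight $-\psi$. Up to sign, it carries $\dbar^*_\psi$ to $\dbar_c$ and $\dbar$ to $(\dbar_c)^*_{-\psi}$. So in $\C^n$ a gap for $(\dbar,\phi)$ in degree $k$ is the same thing as a gap for $(\dbar_c,-\phi)$ in degree $n-k$.

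The next lemma is a localized form of the homotopy invariance of the spectrum near zero, an idea of Gromov and Shubin \cite{GS91}. A Hilbert complex is a finite complex of closed, densely defined operators.

\begin{lem}\label{lem:compare}
Let $(H_1,d_1)$ and $(H_2,d_2)$ be Hilbert complexes with forms $Q_1$ and $Q_2$. Let $S:H_1\to H_2$ and $T:H_2\to H_1$ be bounded chain maps with $TS=I$ and $\norm S\norm T\leq A$. Let $\chi$ be a bounded self-adjoint operator on $H_2^k$ such that, for some $\gamma>0$,
\[
\norm{\chi F}^2\leq\gamma^{-1}Q_2(F)+(8A)^{-2}\norm F^2
\]
for all $F$ of degree $k$ in the domain of $Q_2$. If $f$ has degree $k$, lies in the domain of $Q_1$, and $\chi Sf=Sf$, then $\gamma\norm f^2\leq512A^4Q_1(f)$.
\end{lem}

\begin{proof}
Put $F=Sf$ and $F'=T^*f$. Then $\norm f^2=(F,F')$, $d_2F=Sd_1f$, and $d_2^*F'=T^*d_1^*f$. Let $\eta=(8A)^{-2}\gamma$, and let $P$ be the spectral projection of the Laplacian $\Box_2$ for $[0,\eta]$. The hypothesis gives $\norm{P\chi}=\norm{\chi P}\leq\sqrt2/(8A)$. Hence $|(PF,F')|\leq\frac12\norm f^2$.

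Let $N=\Box_2^{-1}(I-P)$. Both $d_2N$ and $d_2^*N$ have norm at most $\eta^{-1/2}$, and the Hodge decomposition gives
\[
((I-P)F,F')=(d_2^*NF,d_2^*F')+(d_2F,d_2NF').
\]
Therefore $\frac12\norm f^2\leq A\eta^{-1/2}\norm f(\norm{d_1f}+\norm{d_1^*f})$, and the lemma follows.
\end{proof}

Taking $S=T=I$, letting $\chi$ be a cutoff, and using \eqref{eq:cutoff}, we obtain the following.

\begin{cor}\label{cor:metric}
Suppose the pointwise norms on forms and the volume form are replaced by equivalent ones. Then a gap $c$ becomes a gap $c/C$, where $C$ depends only on the constants in the equivalence.
\end{cor}

In particular, there is no local difference between $(0,k)$-forms and $(n,k)$-forms.

\section{The Basic Estimate}\label{sec:basic}

In this section we carry out the integration by parts of \cite[Section 3]{HR15}, which goes back to Shaw \cite{Sha85}, for a Hermitian metric and an arbitrary weight.

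Let $g$ and $0\leq\Upsilon\leq I$ be of class $C^2$ near $p\in\p\Omega$. On the closure of a small coordinate ball $V$ about $p$, choose a $C^2$ frame $L_1,\dots,L_n$ of $T^{1,0}M$ such that $L_j\rho=\delta_{jn}$ and $L_1,\dots,L_{n-1}$ are $g$-orthonormal on $\p\Omega$. Let $h_0$ be the metric in which this frame is orthonormal. Extend $\Upsilon$ to an $n\times n$ Hermitian matrix $(\Upsilon_{jl})$ of class $C^2$ on $\overline V$, with $0\leq\Upsilon\leq I$ and with last row and column zero. For $\phi\in C^2(\overline V)$, let $H_\phi$ be the matrix with entries $\phi_{l\bar j}=\ddbar\phi(L_l,\bar L_j)$, and put
\[
\E_k(\phi)=s_k(H_\phi)-\sum_{j,l}\Upsilon_{jl}\phi_{l\bar j}.
\]
Like $E_k$, this is superadditive and positively homogeneous.

\begin{prop}\label{prop:local}
Let $0\leq k\leq n$, and suppose that $E_k(\Lv)\geq0$ on $V\cap\p\Omega$. There is a constant $C$ such that, in the metric $h_0$,
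\[
\int_\Omega\E_k(\phi)|f|^2e^{-\phi}dV\leq2Q_\phi(f)+C\norm f_\phi^2
\]
for all $\phi\in C^2(\overline V)$ and all $(0,k)$-forms $f\in\Dom\dbar\cap\Dom\dbar^*_\phi$ supported in a compact subset of $V$.
\end{prop}

\begin{proof}
Inner products carry the weight $e^{-\phi}$, and all constants are independent of $\phi$. Let $\omega^j$ be the dual frame, and write $f=\sum f_J\bar\omega^J$. Let $\eps_j=\bar\omega^j\wedge{}$, and let $Z_j=\bar L_j$ act on coefficients. The formal adjoint of $Z_j$ is $Z_j^*=-L_j+L_j\phi+\kappa_j$, with $\kappa_j\in C^1$ independent of $\phi$. For a positive measure $d\varsigma$ on $\p\Omega$,
\[
(Z_ju,v)=(u,Z_j^*v)+\delta_{jn}\int_{\p\Omega}u\bar v\,d\varsigma .
\]
Up to terms of size $O(|f|)$, we have $\dbar f=\sum\eps_jZ_jf$ and $\dbar^*_\phi f=\sum\eps_j^*Z_j^*f$.

We may assume that the $f_J$ are $C^2$ up to the boundary and that $\eps_n^*f=0$ on $\p\Omega$. To see this, use $\rho$ as a coordinate. The two operators equal $\eps_n\p_\rho$ and $-\eps_n^*\p_\rho$ plus tangential operators. By the Friedrichs lemma, tangential mollification of the $f_J$ converges in the graph norm. The mollified forms lie in $W^1$, and their normal parts lie in $W^1_0$. These can be approximated in $W^1$ by forms of the stated kind.

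Let $\mathcal R$ denote any finite sum of terms $(aZ_\nu f_I,f_J)$ with $a\in C^1$ independent of $\phi$, conjugates of such terms, and terms $O(\norm f^2)$. Write $[L_l,\bar L_j]=\sum_\nu(a^\nu_{lj}L_\nu+\tilde a^\nu_{lj}\bar L_\nu)$, with $C^1$ coefficients. Then $\phi_{l\bar j}=\bar L_jL_l\phi+\sum_\nu a^\nu_{lj}L_\nu\phi$. In particular $a^n_{lj}=\rho_{l\bar j}$, and
\[
[Z_j,Z_l^*]=\phi_{l\bar j}-\sum_\nu a^\nu_{lj}Z_\nu^*+\sum_\nu\tilde a^\nu_{lj}Z_\nu+O(1).
\]
Integrate $Z_\nu^*$ by parts. If $u$ and $v$ are $C^1$ multiples of coefficients of $f$, we get
\begin{equation}\label{eq:comm}
([Z_j,Z_l^*]u,v)=(\phi_{l\bar j}u,v)+\int_{\p\Omega}\rho_{l\bar j}u\bar v\,d\varsigma+\mathcal R .
\end{equation}

Set $Q'=\Vert\sum\eps_jZ_jf\Vert^2+\Vert\sum\eps_j^*Z_j^*f\Vert^2$, so that $Q'\leq2Q_\phi(f)+C\norm f^2$. The anticommutation relations give
\begin{align*}
Q'&=\sum_j\norm{Z_jf}^2+\sum_{j,l}\big((Z_l^*\eps_l^*f,Z_j^*\eps_j^*f)-(Z_j\eps_l^*f,Z_l\eps_j^*f)\big)\\
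&=\sum_j\norm{Z_jf}^2+\sum_{j,l}([Z_j,Z_l^*]\eps_l^*f,\eps_j^*f).
\end{align*}
There is no boundary term, because $\eps_n^*f$ and its tangential derivatives vanish on $\p\Omega$. Next put
\[
I_1=\sum_{j,l}(\Upsilon_{jl}Z_jf,Z_lf),\qquad I_2=\sum_{j,l}(\Upsilon_{jl}Z_l^*f,Z_j^*f).
\]
Only tangential fields occur here, and $\Upsilon$ is $C^2$. Integration by parts therefore gives
\[
I_2-I_1=\sum_{j,l}(\Upsilon_{jl}[Z_j,Z_l^*]f,f)+\mathcal R .
\]
The quantities $I_0=\sum\norm{Z_jf}^2-I_1$ and $I_2$ are nonnegative. We now apply \eqref{eq:comm} and the pointwise bound $\sum H_{lj}\langle\eps_l^*f,\eps_j^*f\rangle\geq s_k(H)|f|^2$. The boundary integrand is at least $E_k(\Lv)|f|^2\geq0$ if $k<n$, and it vanishes if $k=n$. Hence
\[
Q'\geq I_0+I_2+\int_\Omega\E_k(\phi)|f|^2e^{-\phi}dV-|\mathcal R| .
\]

To bound $\mathcal R$, split $Z_\nu=\sum_j(\delta_{j\nu}-\Upsilon_{j\nu})Z_j+\sum_j\Upsilon_{j\nu}Z_j$. Since $(I-\Upsilon)^2\leq I-\Upsilon$, the first part contributes at most $CI_0^{1/2}\norm f$. The second part is tangential. After integration by parts it contributes at most $CI_2^{1/2}\norm f+C\norm f^2$, because $\Upsilon^2\leq\Upsilon$. Thus $|\mathcal R|\leq I_0+I_2+C\norm f^2$.
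\end{proof}

\begin{cor}\label{cor:local}
Suppose $\p\Omega$ satisfies local weak $Z(q)$, and let $p\in\p\Omega$. Let $\varphi_0$ be a quadratic polynomial with $H_{\varphi_0}=\sigma I$ at $p$. Then the basic estimate holds at $p$, for $h_0$ and $\varphi_0$, in every degree $k$ with $\sigma(k-q)\geq0$.
\end{cor}

\begin{proof}
At $p$ we have $\E_k(\varphi_0)=\sigma(k-\Tr\Upsilon)>0$. Apply Lemma \ref{lem:algebra} and Proposition \ref{prop:local} with $\phi=t\varphi_0$.
\end{proof}

\section{Changing the Weight}

We prove Theorem \ref{thm:main3} in a form that carries along an arbitrary background weight $b$. The background will absorb the nondegenerate directions of the Levi form in the proof of Theorem \ref{thm:main1}. In this section the metric is Euclidean, and $B(a,s)$ denotes a ball.

\begin{prop}\label{prop:transfer}
Let $V\subset\C^n$ be a ball, let $c>0$, and let $\varphi_0,\varphi\in C^\infty(\overline V)$ be real. Suppose that the sum of the $r$ smallest eigenvalues of the complex Hessian of $\varphi$ is positive on $\overline V$. There is $\theta>0$ such that the following holds for every open set $\Omega\subset V$, either choice of $d$, every $p\in V$, and every real $b\in C(\overline V)$.

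If $b+\theta\varphi_0$ has gap $c\theta$ at $p$ in all degrees $\geq q$, then $b+\varphi$ has a positive gap at $p$ in all degrees $\geq q+r-1$.
\end{prop}

\begin{proof}
Extend $\varphi_0$ and $\varphi$ to smooth functions on $\C^n$ with compact support. Let $\nu>0$ be a lower bound on $\overline V$ for the eigenvalue sum in the hypothesis. It also bounds the sum of the $j$ smallest eigenvalues for each $j\geq r$. We will choose constants $\ell\geq1$ and $\kappa>0$ that depend only on $n$, $c$, $\nu$ and the second derivatives of $\varphi_0$, and we set $\theta=\ell^2/\kappa$.

Translate $p$ to $0$, write $t=\kappa R$, and dilate by the factor $\sqrt R$. We keep the name $\Omega$ for the dilated set. For a function $u$ put $u^R(z)=Ru(z/\sqrt R)$; this operation preserves bounds on second derivatives. From now on all integrals over $\Omega$ contain the factor $e^{-\kappa b^R}$, which we leave out of the notation.

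The dilation divides $Q$ by $R$. So there is $a>0$, with $B(0,4a)\subset V$, such that for $\varrho=a\sqrt R$ and all large $R$,
\begin{equation}\label{eq:hyp}
c\ell^2\norm f^2_{\ell^2\varphi_0^R}\leq Q_{\ell^2\varphi_0^R}(f)
\end{equation}
whenever $f$ has degree $\geq q$ and support in $B(0,4\varrho)$. Let $\psi=\kappa\varphi^R$. We must show that
\begin{equation}\label{eq:goal}
\norm f^2_\psi\leq CQ_\psi(f)
\end{equation}
whenever $f$ has degree $k\geq q+r-1$ and support in $B(0,\varrho)$, with $C$ independent of $R$.

\emph{Step 1: the Koszul complex at a point.} Adjoin to the $d\bar z_j$ further anticommuting generators $e_1,\dots,e_n$ of degree $-1$, and declare the monomials to be orthonormal. For $\lambda\in\C^n$ put
\[
w=z-\lambda,\qquad \delta=\sum_jw_j\frac{\p}{\p e_j},\qquad D_\lambda=d+\delta .
\]
The operator $\delta$ is bounded and anticommutes with $d$, so $D_\lambda$ defines a Hilbert complex. Let $Q^\lambda$ be its form. We have $\delta^*=\sum\bar w_je_j\wedge{}$, and
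\[
\delta\delta^*+\delta^*\delta=|w|^2,\qquad d\delta^*+\delta^*d=\sum_jd\bar z_j\wedge e_j\wedge{}.
\]
Expanding $\norm{(d+d^*+\delta+\delta^*)F}^2$ shows that, for any bounded weight,
\begin{equation}\label{eq:witten}
Q^\lambda(F)\geq Q(F)+\norm{\,|w|F}^2-2n\norm F^2 .
\end{equation}

Let $|\lambda|\leq3\varrho$, and take $R$ so large that $3\ell<\varrho$. Subtract from $\ell^2\varphi_0^R$ its first order Taylor polynomial at $\lambda$. Multiply the difference by a cutoff that equals $1$ on $B(\lambda,3\ell)$ and is supported in $B(\lambda,4\ell)$. The resulting weight $\psi_\lambda$ is bounded independently of $R$ and $\lambda$. Adding a real affine function to a weight amounts to multiplying forms by a holomorphic function without zeros. Hence \eqref{eq:hyp} holds with the weight $\psi_\lambda$ for forms supported in $B(\lambda,2\ell)$.

Suppose $F$ has total degree $\geq q$. The coefficient of each monomial in the $e_j$ is then a form of degree $\geq q$. Let $\chi$ be a cutoff supported in $B(\lambda,2\ell)$, equal to $1$ on $B(\lambda,\ell)$, with $|\dbar\chi|\leq1$. By \eqref{eq:cutoff} and \eqref{eq:witten}, with the weight $\psi_\lambda$,
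\[
Q^\lambda(F)\geq\tfrac12c\ell^2\norm{\chi F}^2+\norm{\,|w|F}^2-C_n\norm F^2
\geq\big(\min(\tfrac c2,1)\ell^2-C_n\big)\norm F^2 .
\]
Fix $\ell$ so that the last constant is at least $1$. Since $\psi_\lambda$ is bounded, Lemma \ref{lem:compare} with $S=T=\chi=I$ lets us remove it. We obtain $c_1>0$, depending only on $n$, $\ell$ and the second derivatives of $\varphi_0$, such that
\begin{equation}\label{eq:fiber}
Q^\lambda(F)\geq c_1\norm F^2\qquad(|\lambda|\leq3\varrho,\ \deg F\geq q)
\end{equation}
with no weight other than the background.

\emph{Step 2: the doubled complex.} Now let $\lambda$ vary in a ball $B$ that contains $B(0,4\varrho)$ and all points within distance $2$ of $\Omega$. Adjoin the generators $d\bar\lambda_j$, of degree $1$ and length $\epsilon=c_1/(4n)$. On $\Omega\times B$ use the weight $\psi(\lambda)$ and the differential
\[
\nabla=\dbar_\lambda+d+\delta .
\]
Here $\dbar_\lambda$ is maximal on $B$, and $\dbar_\lambda+d$ is the graded tensor product of the two Hilbert complexes \cite{BrLe92}, that is, the closure of the operator on algebraic tensors. Multiplication by smooth forms in $(z,\lambda)$ preserves $\Dom\nabla$ and obeys the Leibniz rule, as one sees by approximating their coefficients in $C^1$ by polynomials.

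Put $\mathsf a=\dbar_\lambda+\dbar_\lambda^*$, $\mathsf b=d+d^*$ and $\mathsf c=\delta+\delta^*$. The operators $\mathsf a$ and $\mathsf b$ anticommute. Their sum is bounded on each product of bounded spectral subspaces, so it is essentially self-adjoint on the algebraic tensor product of their domains. That product is therefore a core for the form $Q^\nabla(F)=\norm{(\mathsf a+\mathsf b+\mathsf c)F}^2$.

The operator $\mathsf a\mathsf c+\mathsf c\mathsf a$ is the sum of $-\sum d\bar\lambda_j\wedge e_j\wedge{}$ and its adjoint, so its norm is at most $2n\epsilon=c_1/2$. Thus, on the core,
\begin{equation}\label{eq:double}
Q^\nabla(F)\geq\norm{\mathsf aF}^2+\norm{(\mathsf b+\mathsf c)F}^2-\tfrac12c_1\norm F^2 .
\end{equation}

Let $F$ have total degree $k\geq q+r-1$ and vanish for $|\lambda|>3\varrho$. Write $F=F_1+F_2$, where $F_1$ collects the terms with at most $r-1$ factors $d\bar\lambda_j$. For fixed $\lambda$, the coefficient in $F_1$ of each monomial in the $d\bar\lambda_j$ has degree $\geq q$. So \eqref{eq:fiber} gives $\norm{(\mathsf b+\mathsf c)F}^2\geq c_1\norm{F_1}^2$. H\"ormander's estimate for compactly supported forms \cite{Hor65}, applied in $\lambda$, gives $\norm{\mathsf aF}^2\geq\epsilon^2\kappa\nu\norm{F_2}^2$. Fix $\kappa=c_1/(\epsilon^2\nu)$. Then \eqref{eq:double} yields $Q^\nabla(F)\geq\frac12c_1\norm F^2$.

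Let $\chi(\lambda)$ be a cutoff supported in $B(0,3\varrho)$, equal to $1$ on $B(0,2\varrho)$, with gradient $O(1/\varrho)$. We conclude that for every $F$ of degree $k$ in the domain of $Q^\nabla$,
\begin{equation}\label{eq:doubleloc}
\norm{\chi F}^2\leq4c_1^{-1}Q^\nabla(F)+C\varrho^{-2}\norm F^2 .
\end{equation}

\emph{Step 3: the retraction.} Let $\omega=\sum d\bar w_j\wedge e_j$. The element $|w|^2+\omega=\nabla(\sum\bar w_je_j)$ is even and $\nabla$-closed. Choose $\beta\in C^\infty(\mathbb R)$ with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$. Write $\psi_j=\p\psi/\p z_j$, and define
\begin{align*}
\Theta&=\beta(|w|^2+\omega)=\sum_{j=0}^n\beta^{(j)}(|w|^2)\frac{\omega^j}{j!},\\
\Phi&=\exp\nabla\Big(\sum_j\psi_j(z)e_j\Big)=e^{\sum\psi_j(z)w_j}\exp\Big(\sum_j\dbar\psi_j(z)\wedge e_j\Big).
\end{align*}
Both forms are $\nabla$-closed and of degree $0$. The form $\Theta$ is supported where $|w|\leq1$, and $\Phi$ is invertible. The second derivatives of $\psi$ are bounded independently of $R$, so Taylor's formula gives
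\begin{equation}\label{eq:phase}
|\Phi^{\pm1}|^2\leq Ce^{\pm(\psi(z)-\psi(\lambda))}\qquad\text{for }|w|\leq1 .
\end{equation}

For a form $G$ on $\Omega\times B$, let $[G]$ be the coefficient of $\prod_j(d\bar\lambda_j\wedge e_j)$; it is a form in $z$. Define
\[
Sf=\Theta\Phi^{-1}f,\qquad TF=\pi^{-n}\int_B[\Theta\Phi F]\,dV(\lambda).
\]
By \eqref{eq:phase}, these maps are bounded, uniformly in $R$, between the complex $d$ with weight $\psi(z)$ and the complex $\nabla$ with weight $\psi(\lambda)$. They are chain maps. For $S$ this is the Leibniz rule. For $T$ we also use that $[\delta G]=0$, and that $[\dbar_\lambda G]$ has integral zero when $G$ has compact support in $\lambda$. Finally,
\begin{align*}
\int_B[\Theta^2]\,dV(\lambda)&=(-1)^n\int_{\C^n}(\beta^2)^{(n)}(|w|^2)\,dV(w)\\
&=\frac{(-\pi)^n}{(n-1)!}\int_0^\infty(\beta^2)^{(n)}(x)\,x^{n-1}dx=\pi^n ,
\end{align*}
so $TS=I$.

If $f$ is supported in $B(0,\varrho)$ and $\varrho\geq1$, then $\chi Sf=Sf$. For large $R$, the last constant in \eqref{eq:doubleloc} is small enough for Lemma \ref{lem:compare} to apply. This proves \eqref{eq:goal}.
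\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $\varphi_0$ be the given weight, and let $\varphi$ have at least $n-r+1$ positive eigenvalues at $p$. Choose coordinates in which the Hessian of $\varphi$ at $p$ is diagonal, with its positive entries equal to $n$ and its other entries in $[-1,0]$. On a small ball, the sum of its $r$ smallest eigenvalues is then positive. By Corollary \ref{cor:metric}, $\varphi_0$ has some gap $c>0$ in the Euclidean metric. So $\theta\varphi_0$ has gap $c\theta$ for every $\theta>0$. Proposition \ref{prop:transfer} with $b=0$, followed by Corollary \ref{cor:metric}, proves (1). The same argument for $\dbar_c$ proves (2), by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
At each point of $\overline\Omega$, the basic estimate holds in degrees $\geq q$ for some metric and some weight. At boundary points this is Corollary \ref{cor:local}. At interior points we use the Euclidean metric and $|z|^2$. By Theorem \ref{thm:main3}, the estimate holds at each point in degrees $\geq q+r-1$ for the given metric and $\varphi$. Take finitely many cutoffs $\chi_j$ with small supports and $\sum\chi_j^2=1$ on $\overline\Omega$. By \eqref{eq:cutoff},
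\[
t\norm f_{t\varphi}^2\leq C\sum_jQ_{t\varphi}(\chi_jf)\leq C'\big(Q_{t\varphi}(f)+\norm f_{t\varphi}^2\big),
\]
which gives \eqref{eq:basic} for large $t$. So $\dbar$ is exact in degree $k$ and has closed range in degree $k+1$. Neither property depends on the bounded weight, and together they make $\Box^k$ invertible.
\end{proof}

\begin{rem}
The bound $k\geq q+r-1$ cannot be lowered in general. For $q,r\geq2$, let $\Omega$ be the product of a spherical shell in $\C^q$ and a compact torus of dimension $r-1$, and let $\varphi=|z|^2$. The hypotheses hold with $\Upsilon=0$ on the outer boundary, and with $\Upsilon$ the projection on the $q-1$ negative directions on the inner boundary. The Bochner--Martinelli form times a nonzero constant $(0,r-1)$-form on the torus is closed, is not exact, and has degree $q+r-2$.
\end{rem}

For Theorem \ref{thm:main1} we add functions of $\rho$ to the weight, as H\"ormander did for $Z(q)$ domains \cite{Hor65}.

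\begin{lem}\label{lem:weight}
Under the hypotheses of Theorem \ref{thm:main1}, there are constants $K$ and $K'$ such that the weight $\phi=\sigma\varphi+K\rho+K'\rho^2$ satisfies the basic estimate in degree $q$ at every boundary point.
\end{lem}

\begin{proof}
By compactness it suffices to prove the following. Each $p\in\p\Omega$ has a compact neighborhood $U$ in $\p\Omega$ such that the estimate holds at all points of $U$, for every large $K$ and every $K'$ that is large in terms of $K$.

For a function $u$, let $E_k(u)$ denote $E_k$ of the restriction of $\ddbar u$ to $T^{1,0}(\p\Omega)$. On $\p\Omega$, the only nonzero entry of $H_{\rho^2}$ is a $2$ in position $(n,n)$. Hence
\begin{equation}\label{eq:limit}
\E_k(u+K'\rho^2)\nearrow E_k(u)\qquad\text{as }K'\to\infty .
\end{equation}
By compactness, a strict lower bound for $E_k(u)$ on $U$ is also a strict lower bound for the left side of \eqref{eq:limit} once $K'$ is large.

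Suppose first that $Z(q)$ holds at $p$. Take $g$ and $\Upsilon$ from the last assertion of Lemma \ref{lem:algebra}. On a small $U$ we have $E_q(\sigma\varphi+K\rho)\geq E_q(\sigma\varphi)+KE_q(\Lv)>0$ for large $K$. The claim follows from \eqref{eq:limit}, Proposition \ref{prop:local} and Corollary \ref{cor:metric}.

Now suppose that $Z(q)$ fails at $p$. Take $g$ and $\Upsilon$ from Definition \ref{defn:local}, and take $V$, $h_0$ and $\varphi_0$ as in Section \ref{sec:basic}. Below, $k$ ranges over the degrees with $\sigma(k-q)\geq0$. Let $P$ be the $h_0$-orthogonal projection of $T_p^{1,0}M$ onto the orthogonal complement of the null space of $\Lv_p$. Let $u$ be a quadratic polynomial with $H_u=\Lambda P$ at $p$. Since $\ddbar\varphi$ is positive on the null space, $\varphi+u$ is strictly plurisubharmonic at $p$ for a large constant $\Lambda$. Shrink $V$ so that this holds on $\overline V$, and so that $\E_k(\varphi_0)>4c$ there for some $c>0$.

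We apply Proposition \ref{prop:local}, Corollary \ref{cor:metric}, and then Proposition \ref{prop:transfer} with $r=1$; if $\sigma=-1$, the last is applied to $\dbar_c$ by duality. They provide $\theta>0$ with the following property. For every $b\in C^2(\overline V)$ and every $p'\in V\cap\p\Omega$,
\begin{equation}\label{eq:criterion}
\begin{gathered}
\text{if $\E_k(b+\theta\varphi_0)>3c\theta$ at $p'$ for all $k$,}\\
\text{then $b+\sigma(\varphi+u)$ satisfies the basic estimate at $p'$ in degree $q$.}
\end{gathered}
\end{equation}

Fix $K_0$ large. At $p$, the tangential Hessian $H$ of $-\sigma u+K_0\rho$ is diagonal in an eigenbasis of $\Lv_p$. Its $j$th entry has the sign of $\mu_j$, and is zero if $\mu_j=0$. By Lemma \ref{lem:algebra}(2), $\Tr(\Upsilon H)$ is the sum of the negative eigenvalues of $H$. Hence $E_k(H)\geq0$. Choose $U\subset V$ so small that $E_k(-\sigma u+K_0\rho)>-c\theta$ on $U$.

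Since $E_k(\Lv)\geq0$, this inequality persists on the same set $U$ when $K_0$ is replaced by any $K\geq K_0$. Put $b=-\sigma u+K\rho+K'\rho^2$. By \eqref{eq:limit}, $\E_k(b)>-c\theta$ on $U$ when $K'$ is large. Superadditivity gives $\E_k(b+\theta\varphi_0)>3c\theta$. Now \eqref{eq:criterion} applies, and $b+\sigma(\varphi+u)=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Extend the weight $\phi$ of Lemma \ref{lem:weight} from a neighborhood of $\p\Omega$ to a $C^2$ function on $\overline\Omega$. Patch as in the proof of Theorem \ref{thm:main2}. For a fixed large $t$ and some $\chi_0\in C_0^\infty(\Omega)$, this gives
\[
\norm f_{t\phi}^2\leq C\big(Q_{t\phi}(f)+\norm{\chi_0f}_{t\phi}^2\big)
\]
in degree $q$. By interior ellipticity and Rellich's lemma, every bounded sequence $f_\nu$ with $Q_{t\phi}(f_\nu)\to0$ has a convergent subsequence. By \cite[Theorem 1.1.3]{Hor65}, the ranges of $\dbar$ in degrees $q$ and $q+1$ are closed, and the cohomology in degree $q$ is finite dimensional. These properties do not depend on the weight, and they imply (1)--(3).

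Now let $M$ be Stein and, without loss of generality, connected. Let $\varphi$ be a smooth strictly plurisubharmonic exhaustion function. To prove that $\mathcal H^q(\Omega)=\{0\}$ we fill in the holes of $\Omega$, as in \cite{Sha10,HR15}, using the mixed boundary conditions of \cite{LS13,CH21}.

Since $H_{2n-1}(M;\mathbb Z/2)=0$, each component $\Sigma$ of $\p\Omega$ bounds a relatively compact domain $D_\Sigma$. This domain is strictly pseudoconvex at a point where $\varphi|_{\overline D_\Sigma}$ is largest. By Lemma \ref{lem:algebra}(1), $\sigma=1$ on $\Sigma$ if $\Omega\subset D_\Sigma$. Otherwise $\Omega\cap D_\Sigma=\emptyset$ and $\sigma=-1$ on $\Sigma$. Let $X$ be the union of the sets $\overline D_\Sigma$ of the second kind, and let $\Omega_1=\Omega\cup X$. Theorem \ref{thm:main2} with $r=1$ shows that $\Box^q$ is invertible on $\Omega_1$. So we may assume $X\neq\emptyset$. Then $\Tr\Upsilon>q$ somewhere, and therefore $q\leq n-2$.

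Let $B\supset\overline\Omega_1$ be a smooth sublevel set of $\varphi$, and let $\chi\in C_0^\infty(\Omega_1)$ equal $1$ near $X$. On $B\setminus X$, restrict $\dbar$ to the $(n,k)$-forms $v$ for which $\chi v\in\Dom\dbar_c$. This Hilbert complex agrees with $\dbar_c$ near $\p X$ and with $\dbar$ elsewhere. It satisfies the basic estimate with weight $\varphi$ in degree $n-q$ at every point. On $\p X$ this follows from Corollary \ref{cor:local}, Theorem \ref{thm:main3}(2) and duality. At the other points it follows as in the proof of Theorem \ref{thm:main2}, since $B$ is pseudoconvex. Patching shows that the complex is exact in degree $n-q$.

By duality, it suffices to show that every $(n,n-q)$-form $f\in\ker\dbar_c$ on $\Omega$ lies in the range of $\dbar_c$. We extend all forms by zero. Because $\Box^q$ is invertible on $\Omega_1$, we have $f=\dbar u$ with $u\in\Dom\dbar_c(\Omega_1)$. We also have $f=\dbar v$ with $v$ in the domain of the mixed complex. The form $u-v$ is $\dbar$-closed on $B$ and has degree $n-q-1\geq1$. By H\"ormander's theorem, $u-v=\dbar\alpha$ with $\alpha\in L^2(B)$. The form $u-\dbar(\chi\alpha)$ belongs to $\Dom\dbar_c(\Omega_1)$ and equals $v$ near $X$. A cutoff shows that it belongs to $\Dom\dbar_c(\Omega)$, and its image under $\dbar_c$ is $f$.
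\end{proof}

\section{Examples}

In this section we prove Proposition \ref{prop:examples}. Let $m=n-1$ and $2\leq q\leq m-1$. For a positive definite $m\times m$ matrix $G$, let $\Gamma(G)$ be the open cone of Hermitian forms that have positive $G$-trace on every $q$-plane. For $A\geq0$, put $S_A(H)=s_q(A^{1/2}HA^{1/2})$. Thus $\Gamma(G)=\{H:S_{G^{-1}}(H)>0\}$.

We first show that a large set of Levi forms can determine the metric.

\begin{lem}\label{lem:rigid}
Let $g$ be a metric on $\C^m$ with matrix $G$, and let $0\leq\Upsilon\leq I$ with $\Tr\Upsilon<q$. Put $A=(I-\Upsilon)G^{-1}$, a nonzero positive semidefinite matrix.
\begin{enumerate}
\item If $E_q(H)\geq0$, then $S_A(H)\geq0$.
\item If $E_q\geq0$ on $\Gamma(G_0)$, then $\Upsilon=0$ and $G$ is a multiple of $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $S_A(H)$ depends only on the eigenvalues of $AH$, so we may change basis. Take $G=I$, so that $A=I-\Upsilon$. For an orthogonal projection $\Pi$ of rank $q$, let $\Theta=\Upsilon+A^{1/2}\Pi A^{1/2}$. Then $0\leq\Theta\leq I$ and $\Tr\Theta-q=\Tr((I-\Pi)\Upsilon)$. By \eqref{eq:kyfan},
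\begin{equation}\label{eq:rigid}
\Tr(\Pi A^{1/2}HA^{1/2})\geq E_q(H)+\mu_q(H)\Tr((I-\Pi)\Upsilon).
\end{equation}
If $E_q(H)\geq0$, then $\mu_q(H)\geq0$, and (1) follows.

For (2), use a $G_0$-orthonormal basis in which $A=\diag(a_1,\dots,a_m)$ with $a_1\geq\dots\geq a_m$. The form $\diag(1-q,1,\dots,1)$ lies in $\overline{\Gamma(G_0)}$. By (1), $a_{m-q+2}+\dots+a_m\geq(q-1)a_1$. Hence $A$ is a positive multiple of $G_0^{-1}$.

Return to the basis with $G=I$. Given $\Pi$, take a unit vector $v$ in its range, and let $H=A^{-1/2}(I-qvv^*)A^{-1/2}$. Then $H\in\overline{\Gamma(G_0)}$ and $\mu_q(H)>0$, while the left side of \eqref{eq:rigid} is zero. So $\Tr((I-\Pi)\Upsilon)=0$ for every $\Pi$. Since $q<m$, this gives $\Upsilon=0$ and $G=A^{-1}$.
\end{proof}

\begin{lem}\label{lem:two}
Let $3\leq q\leq m-1$, $G_0=I$ and $G_1=\diag(1,2,\dots,m)$. If $G>0$ and $S_{G^{-1}}\geq0$ on $\Gamma(G_0)\cap\Gamma(G_1)$, then $G$ is a multiple of $G_0$ or of $G_1$.
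\end{lem}

\begin{proof}
Let $W$ be a $q$-plane, and let $H$ be a form whose restriction to $W$ has positive trace for both $G_0$ and $G_1$. By compactness of the Grassmannian, $H+s\operatorname{dist}(\cdot,W)^2$ lies in $\Gamma(G_0)\cap\Gamma(G_1)$ for large $s$. So $H|_W$ has nonnegative $G$-trace. By the Farkas lemma,
\[
(G|_W)^{-1}=a_W(G_0|_W)^{-1}+b_W(G_1|_W)^{-1},\qquad a_W,b_W\geq0 .
\]
Applied to the coordinate planes, this shows that $G=\diag(\gamma_j)$ and that any $q$ of the points $(1/j,1/\gamma_j)$ are collinear. Since $q\geq3$, they all lie on one line. Thus $\gamma_j=h(j)$, where $h(x)=x/(ax+b)$ and $a,b\geq0$.

Let $v_j$ be the standard basis, and let $W$ be spanned by $v_1,\dots,v_{q-1}$ and $(v_q+v_{q+1})/\sqrt2$. All three metrics are diagonal in this basis of $W$. The first two entries give $a_W=a$ and $b_W=b$. The last entry gives $h(q)+h(q+1)=2h(q+\frac12)$. If $ab>0$, then $h$ is strictly concave, which is a contradiction.
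\end{proof}

Next we realize these cones as limits of Levi forms. Use coordinates $(\zeta,w)\in\C^m\times\C$, with $w=s+iy$ and $x=\re\zeta_1$. Let $G_0(\zeta)$ and $G_1(\zeta)$ be smooth and positive definite, and put
\[
\Gamma_\zeta=\begin{cases}\Gamma(G_0(\zeta)),&x<-\frac12,\\ \Gamma(G_0(\zeta))\cap\Gamma(G_1(\zeta)),&|x|\leq\frac12,\\ \Gamma(G_1(\zeta)),&x>\frac12.\end{cases}
\]
Where $\rho_w\neq0$, we identify $T^{1,0}(\p\Omega)$ with $\C^m$ by means of $d\zeta$.

\begin{lem}\label{lem:realize}
There is a smooth bounded domain $\Omega\subset\C^n$ with the following properties. Its boundary is connected and satisfies local weak $Z(q)$ with $\Upsilon=0$. For $|\zeta|\leq1$, the point $(\zeta,0)$ lies in $\p\Omega$, and each $H\in\Gamma_\zeta$ is a limit of positive multiples of Levi forms at boundary points tending to $(\zeta,0)$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth convex function that is zero on $(-\infty,4]$ and positive on $(4,\infty)$. The function $\rho_0=-y+\chi(|\zeta|^2+|w|^2)$ defines a smooth bounded convex domain. We work in a fixed large closed ball that contains its closure in the interior.

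Let $\mathcal P$ be the set of real polynomials $P(\zeta)$ of degree at most $4$ whose complex Hessian $H_P(\zeta)$ lies in $\Gamma_\zeta$ throughout the ball. If $H\in\Gamma_{\zeta^0}$, then $\mathcal P$ contains $H(\zeta-\zeta^0)+N|\zeta-\zeta^0|^4$ for large $N$, and the Hessian of this polynomial at $\zeta^0$ is $H$. Choose a sequence $P_\nu$ in $\mathcal P$ that has every element of $\mathcal P$ as a limit point. Choose $\beta_\nu\in C_0^\infty((2^{-\nu-1},2^{-\nu}))$ with $\beta_\nu\geq0$ and $\beta_\nu(s_\nu)=1$ for some $s_\nu$. Set
\[
h=\sum_\nu\epsilon_\nu\beta_\nu(s)P_\nu(\zeta),\qquad \rho=\rho_0+h .
\]
If the numbers $\epsilon_\nu>0$ decrease quickly enough, then $h$ is smooth and as small as we wish in $C^2$. So $\rho$ defines a smooth domain $\Omega$ in the ball with connected boundary.

Let $\tau=\chi'(|\zeta|^2+|w|^2)$. Fix $\tau_0>0$ so small that $|\p\rho_0/\p w|\geq\frac13$ where $\tau\leq\tau_0$. Where $\tau>\tau_0/2$, the function $\rho$ is strictly plurisubharmonic if $h$ is small. Where $\tau<\tau_0$, a complex tangent vector $(\xi,\eta)$ satisfies $|\eta|\leq C(\tau+|\p_\zeta h|)|\xi|$. Therefore
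\[
\Lv(\xi)\geq\tau|\xi|^2+\sum_{j,l}h_{\zeta_j\bar\zeta_l}\xi_j\bar\xi_l-C|D^2h|\,(\tau+|\p_\zeta h|)\,|\xi|^2 .
\]
We may assume $C|D^2h|\leq1$. On the slab $2^{-\nu-1}<s<2^{-\nu}$ this gives
\[
\Lv\geq\epsilon_\nu\beta_\nu(s)\,(H_{P_\nu}-C_\nu\epsilon_\nu I),
\]
with $C_\nu$ independent of $\epsilon_\nu$. Outside the slabs it gives $\Lv\geq0$. For small $\epsilon_\nu$ it follows that $\Lv\in\overline{\Gamma(G_0)}$ where $x<\frac12$, and $\Lv\in\overline{\Gamma(G_1)}$ where $x>-\frac12$. This is local weak $Z(q)$ with $\Upsilon=0$.

Finally, let $|\zeta|\leq1$. At the boundary point $(\zeta,s_\nu+i\epsilon_\nu P_\nu(\zeta))$ we have $\Lv=\epsilon_\nu(H_{P_\nu}(\zeta)+O(C_\nu\epsilon_\nu))$. We may arrange that $C_\nu\epsilon_\nu\to0$ and that these points tend to $(\zeta,0)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Let $\Omega$ be given by Lemma \ref{lem:realize}. Suppose that continuous $g$ and $\Upsilon$ satisfy \eqref{eq:wzq} near a point $(\zeta,0)$ with $|\zeta|\leq1$. Passing to the limit shows that $E_q\geq0$ on $\Gamma_\zeta$ at that point. Since $\Gamma_\zeta$ contains positive definite forms, \eqref{eq:kyfan} gives $\Tr\Upsilon<q$.

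For (1), take $G_0=G_1=\diag(e^{\re\zeta_2},1,\dots,1)$; here $m\geq3$. Suppose weak $Z(q)$ holds near the origin for a K\"ahler metric. By Lemma \ref{lem:rigid}(2), its restriction to $\{w=0\}$ has the form $e^uG_0$ near the origin. This restriction is K\"ahler. Its third diagonal entry then gives $\p e^u/\p\zeta_2=0$, while its first gives $\p e^{u+\re\zeta_2}/\p\zeta_2=0$. These equations are incompatible.

For (2), take the constant matrices $G_0$ and $G_1$ of Lemma \ref{lem:two}. Suppose that continuous $g$ and $\Upsilon$ satisfy \eqref{eq:wzq} on $\p\Omega$. For $-1\leq x\leq1$, let $A(x)$ be the matrix of Lemma \ref{lem:rigid} at the point $(x,0,\dots,0)$. It is continuous in $x$ and never zero. By Lemma \ref{lem:rigid}(2), $A(-1)$ is a multiple of $G_0^{-1}$ and $A(1)$ is a multiple of $G_1^{-1}$.

The set of $x$ for which $A(x)$ is a multiple of $G_0^{-1}$ is closed. It is also open. Indeed, near such a point $A$ is positive definite, so by Lemmas \ref{lem:rigid}(1) and \ref{lem:two} it is a multiple of $G_0^{-1}$ or of $G_1^{-1}$, and continuity excludes the second possibility. This set therefore contains $x=1$, which is a contradiction.
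\end{proof}

\begin{thebibliography}{CHR26}

\bibitem[AG62]{AG62} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[And03]{And03} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. \textbf{326} (2003), 1--18.

\bibitem[BL91]{BL91} J.-M. Bismut and G. Lebeau, \emph{Complex immersions and Quillen metrics}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{74} (1991).

\bibitem[BrL92]{BrLe92} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem[CH21]{CH21} D. Chakrabarti and P. S. Harrington, \emph{A modified Morrey--Kohn--H\"ormander identity and applications to the $\dbar$-problem}, J. Geom. Anal. \textbf{31} (2021); arXiv:1811.03715.

\bibitem[CHR26]{CHR26} D. Chakrabarti, P. S. Harrington and A. Raich, \emph{The $\dbar$-problem on $Z(q)$-domains}, Pacific J. Math. \textbf{342} (2026), no.~1; arXiv:2403.04756.

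\bibitem[CS12]{CS12} D. Chakrabarti and M.-C. Shaw, \emph{$L^2$ Serre duality on domains in complex manifolds and applications}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3529--3554.

\bibitem[EP96]{EP96} J. Eschmeier and M. Putinar, \emph{Spectral Decompositions and Analytic Sheaves}, Oxford University Press, 1996.

\bibitem[GS91]{GS91} M. Gromov and M. A. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. \textbf{1} (1991), 375--404.

\bibitem[HR15]{HR15} P. S. Harrington and A. Raich, \emph{Closed range for $\dbar$ and $\dbar_b$ on bounded hypersurfaces in Stein manifolds}, Ann. Inst. Fourier \textbf{65} (2015), 1711--1754; arXiv:1106.0629.

\bibitem[HR18]{HR18} P. S. Harrington and A. Raich, \emph{Boundary invariants and the closed range property for $\dbar$}, arXiv:1805.05793.

\bibitem[Ho91]{Ho91} L.-H. Ho, \emph{$\dbar$-problem on weakly $q$-convex domains}, Math. Ann. \textbf{290} (1991), 3--18.

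\bibitem[H\"or65]{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[LS13]{LS13} X. Li and M.-C. Shaw, \emph{The $\dbar$-equation on an annulus with mixed boundary conditions}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8} (2013), 399--411.

\bibitem[Sha85]{Sha85} M.-C. Shaw, \emph{Global solvability and regularity for $\dbar$ on an annulus between two weakly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{291} (1985), 255--267.

\bibitem[Sha10]{Sha10} M.-C. Shaw, \emph{The closed range property for $\dbar$ on domains with pseudoconcave boundary}, in Complex Analysis, Trends Math., Birkh\"auser, 2010, 307--320.

\bibitem[Wit82]{Wit82} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[Zam08]{Zam08} G. Zampieri, \emph{Complex Analysis and CR Geometry}, University Lecture Series 43, American Mathematical Society, 2008.

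\end{thebibliography}
\end{document}
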